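\documentclass[pra,twocolumn,amssymb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Optimal bound on the quantum metric contribution to the pair mass
in spin-orbit coupled Fermi superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

The inverse mass of the Cooper pairs in a spin-orbit coupled Fermi gas has an
intra-helicity part that is set by the band dispersions and an inter-helicity
part that is set by the quantum metric. The latter is known to reach about a
quarter of the total in the spin-$1/2$ Rashba and Weyl models. Here, we
determine how large it can be in general. We first prove that, for any
time-reversal-symmetric coupling that is linear in $r$ components of the
momentum, the geometric fraction of the direction-averaged inverse mass is below
$(r-1)/r$ at every temperature and chemical potential, no matter how many
internal states are coupled. We then show that large-spin gases approach this
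bound everywhere in the BCS-BEC crossover, so that the quantum metric can supply
two thirds of the inverse mass in three dimensions, and no more. For spin $1/2$
in three dimensions, we prove that the Weyl coupling is the best one, and that
its largest fraction lies between $0.253$ and $2/7$. The same bounds hold for
the mean-field superfluid density at all temperatures.

\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
The quantum metric~\cite{provost80} is by now a standard ingredient in the
theory of multi-band superfluids (SFs). It controls the SF weight of a flat
band~\cite{peotta15, liang17, huhtinen22, herzog26} and the mass of the two-body
bound states~\cite{torma18, iskin22}, and it enters the Ginzburg-Landau theory
of multi-band Hubbard models~\cite{iskin23}. The most general effective-mass
theorems for these models also involve a metric on the manifold of the paired
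states~\cite{keskiner26}. Since the geometric term is the only one that survives
in an isolated flat band, much of this literature is concerned with bounding it
from below.

A Fermi gas with spin-orbit coupling (SOC) poses the opposite question. Its
helicity bands are dispersive, and the geometric term has to compete with the
conventional one. Iskin identified this term in the kinetic coefficient of the
Ginzburg-Landau theory, and evaluated it for the spin-$1/2$ Rashba and Weyl SOCs
in the molecular limit, where it makes up $0.217$ and $0.226$, respectively, of
the inverse pair mass at unitarity~\cite{iskin18a}. Numerical scans of the
crossover give at most $0.26$ for the corresponding fraction of the SF
density~\cite{iskin18b}. Related terms were later found in the Goldstone
mode~\cite{iskin20}, and recently in the squared pair size and coherence length,
where they reach about $30\%$~\cite{kalkan26a}. All of these numbers come from
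the same three models. We are not aware of an upper bound on the geometric
fraction of the pair mass, or of an SOC model for which it is known to be much
larger than a quarter.

In this paper we solve this optimization problem over all linear SOCs, within
the same theoretical framework. We first show that the geometric fraction is
below $1/2$ for a planar SOC and below $2/3$ for a three-dimensional one, and
then that neither constant can be lowered at any point of the BCS-BEC crossover.
The gases that approach these values have a large spin, for which SOC may be
generated by pulsed magnetic-field gradients~\cite{xu13, anderson13}, and we
obtain their molecular mass in closed form for the Weyl SOC. Finally, we prove
the stronger bound $2/7$ for every spin-$1/2$ SOC in three dimensions, which
explains why the reported Weyl fractions stall near a quarter.

\section{Single-particle Hamiltonian and helicity bands}
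\label{sec:sp}
We consider fermions with $N$ internal states in $D = 2$ or $3$ dimensions,
described by the Hamiltonian density
\begin{equation}
\label{eqn:ham}
H_\mathbf{k} = \xi_\mathbf{k} + \sum_{i=1}^r k_i \Lambda_i,
\qquad \xi_\mathbf{k} = \frac{k^2}{2m} - \mu,
\end{equation}
where $\hbar = k_B = 1$, $\mu$ is the chemical potential, and $2 \le r \le D$.
The $\Lambda_i$ are arbitrary Hermitian $N \times N$ matrices that are odd under
time reversal, i.e., $\mathcal{T} \Lambda_i^* \mathcal{T}^\dagger = -\Lambda_i$
for an antisymmetric unitary matrix $\mathcal{T}$. We denote the distinct
eigenvalues of $H_\mathbf{k}$ by $\xi_{s\mathbf{k}}$, their projectors by
$P_{s\mathbf{k}}$, and the velocity operator by
$v_i = \partial_i H_\mathbf{k}$ with $\partial_i = \partial/\partial k_i$.
The multiplicities are constant away from a set of directions of measure zero,
and there
$P_{s\mathbf{k}} v_i P_{s\mathbf{k}} = (\partial_i \xi_{s\mathbf{k}}) P_{s\mathbf{k}}$.
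A single sum over $s$ counts each band with its multiplicity. The off-diagonal
blocks of the velocity define the band-resolved quantum metric
\begin{equation}
g_{ss'\mathbf{k}}^{ij} =
\frac{\mathrm{Re}\,\mathrm{tr}(P_{s\mathbf{k}} v_i P_{s'\mathbf{k}} v_j)}
{(\xi_{s\mathbf{k}} - \xi_{s'\mathbf{k}})^2},
\end{equation}
whose sum over $s' \ne s$ is the quantum metric of band $s$.

Our examples belong to the family
\begin{equation}
\label{eqn:spinS}
H_\mathbf{k} = \xi_\mathbf{k} + \mathbf{d}_\mathbf{k} \cdot \mathbf{S}/S,
\qquad d_\mathbf{k}^i = \alpha_i k_i,
\end{equation}
where $\mathbf{S}$ is a vector of spin matrices with half-integer $S$ and
$N = 2S+1$. The Weyl SOC has $\alpha_x = \alpha_y = \alpha_z = \alpha$ and
$r = 3$, and the Rashba SOC has $\alpha_x = \alpha_y = \alpha$, $\alpha_z = 0$
and $r = 2$. For $S = 1/2$ this is the model of Ref.~\cite{iskin18a}, and every
linear two-component SOC takes this form after rotations of the spin and the
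momentum. The bands are
$\xi_{s\mathbf{k}} = \xi_\mathbf{k} + s d_\mathbf{k}/S$ with $s = -S, \dots, S$
and $d_\mathbf{k} = |\mathbf{d}_\mathbf{k}|$. For every $S$, the chemical
potential measured from the bottom of the spectrum is
$\bar{\mu} = \mu + m\alpha^2/2$ with $\alpha = \max_i |\alpha_i|$.
Quantizing the spin along
$\widehat{\mathbf{d}}_\mathbf{k} = \mathbf{d}_\mathbf{k}/d_\mathbf{k}$ shows
that only the neighboring bands $t \pm 1/2$ are connected, with the known
metric~\cite{lin21, graf21}
\begin{equation}
\label{eqn:gS}
g_{t-\frac{1}{2},t+\frac{1}{2},\mathbf{k}}^{ii} =
\frac{\alpha_i^2 [1 - (\widehat{d}_\mathbf{k}^i)^2]}{4 d_\mathbf{k}^2}
(J^2 - t^2).
\end{equation}
Here, $J = S + 1/2$, and $t$ runs over the integers with $|t| < J$.

\section{Many-body problem and kinetic coefficient}
\label{sec:mb}
We take a contact attraction of strength $U$ in the singlet channel, which pairs
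each internal state with its time-reversed partner. This is the usual
$\uparrow\downarrow$ interaction when $N = 2$. In the Nambu basis
$(\psi_{\mathbf{k}+\mathbf{q}/2}, \mathcal{T} \psi^\dagger_{-\mathbf{k}+\mathbf{q}/2})$,
an order parameter $\Delta e^{\mathrm{i} \mathbf{q} \cdot \mathbf{r}}$ leads to
the Bogoliubov-de Gennes matrix
$
[H_\mathbf{k} + q^2/(8m)] \tau_z + \Delta \tau_x + v_\mathbf{q}/2,
$
where $v_\mathbf{q} = \sum_i q_i v_i$ and $\tau_i$ are Pauli matrices. Its
Green's function at $\mathbf{q} = \mathbf{0}$ is
$
\mathcal{G} = -(\mathrm{i}\omega_\ell + H_\mathbf{k} \tau_z + \Delta \tau_x) K,
$
where $\omega_\ell = (2\ell+1)\pi T$, $K = K_\ell(H_\mathbf{k})$, and
\begin{equation}
K_\ell(\xi) = \frac{1}{\Gamma_\ell^2 + \xi^2},
\qquad \Gamma_\ell = \sqrt{\omega_\ell^2 + \Delta^2}.
\end{equation}
The occupation of a band is
$
\mathcal{N}(\xi) = 1/2 - \xi \mathcal{X}/(2E),
$
with $E = (\xi^2 + \Delta^2)^{1/2}$ and $\mathcal{X} = \tanh[E/(2T)]$. It is a
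decreasing function of $\xi$.

To second order in $\mathbf{q}$, the mean-field thermodynamic potential changes by
\begin{equation}
\delta\Omega = \frac{q^2}{8m} \sum_\mathbf{k} \mathrm{tr}\,\mathcal{N}(H_\mathbf{k})
+ \frac{T}{16} \sum_{\ell\mathbf{k}}
\mathrm{tr}(\mathcal{G} v_\mathbf{q} \mathcal{G} v_\mathbf{q}).
\end{equation}
Using $\partial_i v_j = \delta_{ij}/m$, an integration by parts turns the first
term into
$
-(T/16) \sum_{\ell\mathbf{k}}
\mathrm{tr}(\mathcal{G} v_\mathbf{q} \tau_z \mathcal{G} \tau_z v_\mathbf{q}).
$
Since $\mathcal{G} - \tau_z \mathcal{G} \tau_z = -2\Delta \tau_x K$, we obtain
$\delta\Omega = (\Delta^2/2) \sum_{ij} c_{ij} q_i q_j$ with
\begin{equation}
\label{eqn:c}
c_{ij} = \frac{T}{2} \sum_{\ell\mathbf{k}} \mathrm{Re}\,\mathrm{tr}(K v_i K v_j).
\end{equation}
The band-diagonal and off-diagonal terms of the trace give
$c_{ij} = c_{ij}^{intra} + c_{ij}^{inter}$, where
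\begin{align}
\label{eqn:intra}
c_{ij}^{intra} &= \frac{T}{2} \sum_{\ell s\mathbf{k}} K_s^2 \,
\partial_i \xi_{s\mathbf{k}} \partial_j \xi_{s\mathbf{k}}, \\
\label{eqn:inter}
c_{ij}^{inter} &= \frac{T}{2} \sum_{\ell\mathbf{k}} \sum_{s \ne s'}
K_s K_{s'} (\xi_{s\mathbf{k}} - \xi_{s'\mathbf{k}})^2 g_{ss'\mathbf{k}}^{ij},
\end{align}
and $K_s = K_\ell(\xi_{s\mathbf{k}})$. This is the standard
splitting~\cite{liang17, iskin23}. We keep the frequency sums undone, because
every term is then non-negative for $i = j$.

At $\Delta \to 0$, $c_{ij}$ is the kinetic coefficient of the Ginzburg-Landau
theory. The inverse mass tensor of the pairs is $c_{ij}/d_0$, where the scalar
$d_0$ is the coefficient of the time-dependent term~\cite{melo93, iskin18a}.
For $S = 1/2$, doing the frequency sums and integrating Eq.~(\ref{eqn:intra}) by
parts reproduces the two contributions of Ref.~\cite{iskin18a}. At
$\Delta \ne 0$, the SF density is $\rho_{ij} = 4m\Delta^2 c_{ij}/V$ with $V$ the
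volume, and Eqs.~(\ref{eqn:intra}) and (\ref{eqn:inter}) reproduce those of
Ref.~\cite{iskin18b}. Thus, the geometric fraction of either quantity is
\begin{equation}
\label{eqn:f}
f = \frac{\mathrm{Tr}\, c^{inter}}{\mathrm{Tr}\, c},
\qquad \mathrm{Tr}\, c = \sum_{i=1}^r c_{ii}.
\end{equation}
For the Rashba and Weyl SOCs, this is the fraction quoted in
Sec.~\ref{sec:intro}. We treat $T$, $\mu$ and $\Delta$ as independent variables,
so that our bounds hold whichever number equation is used to fix them.

\section{Upper bound on the quantum metric contribution}
\label{sec:bound}
The idea is to compare both $c_{ii}$ and $\mathrm{Tr}\, c^{intra}$ with the
reference coefficient
\begin{equation}
c_0 = \frac{T}{2m} \sum_{\ell s\mathbf{k}} \Phi_\ell(\xi_{s\mathbf{k}}),
\qquad \Phi_\ell(\xi) = \int_\xi^\infty K_\ell^2(\xi') d\xi'.
\end{equation}
It is finite, since $T\sum_\ell \Phi_\ell(\xi)$ decays as $\xi^{-2}$, and it
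reduces to $d_0/(2m)$ in the molecular limit. At a fixed $\ell$ we have
$\Phi_\ell = O(k^{-6})$, so that no surface terms at infinity appear below.

First, we show that $c_{ii} \le c_0$. This step is a relative of the sum-rule
bounds on the stiffness~\cite{hazra19}, and of the known fact that the Rashba
and Weyl SOCs make the molecules heavier~\cite{yu11, he12}. The derivative of a
matrix function is given by the divided differences~\cite{bhatia97}
\begin{equation}
\partial_i \Phi_\ell(H_\mathbf{k}) =
- \sum_{ss'} \langle K_\ell^2 \rangle_{ss'} P_{s\mathbf{k}} v_i P_{s'\mathbf{k}},
\end{equation}
where $\langle \cdots \rangle_{ss'}$ is the mean over the interval between
$\xi_{s\mathbf{k}}$ and $\xi_{s'\mathbf{k}}$, or the value at that point if
$s = s'$. Since the $\mathbf{k}$ integral of
$\partial_i \mathrm{tr}[v_i \Phi_\ell(H_\mathbf{k})]$ vanishes, we find
\begin{equation}
\label{eqn:c0}
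c_0 = \frac{T}{2} \sum_{\ell ss'\mathbf{k}} \langle K_\ell^2 \rangle_{ss'}
\mathrm{tr}(P_{s\mathbf{k}} v_i P_{s'\mathbf{k}} v_i)
\end{equation}
for each $i$. This is the expression for $c_{ii}$ with $K_s K_{s'}$ replaced by
$\langle K_\ell^2 \rangle_{ss'}$. To compare the two, we substitute
$\xi_{s\mathbf{k}} = \Gamma_\ell \tan\theta_s$ with $|\theta_s| < \pi/2$, which
gives
\begin{equation}
\langle K_\ell \rangle_{ss'} =
\frac{\theta_s - \theta_{s'}}{\sin(\theta_s - \theta_{s'})} \sqrt{K_s K_{s'}}
\ge \sqrt{K_s K_{s'}}.
\end{equation}
Hence
$\langle K_\ell^2 \rangle_{ss'} \ge \langle K_\ell \rangle_{ss'}^2 \ge K_s K_{s'}$.
As the traces in Eq.~(\ref{eqn:c0}) are non-negative, we obtain $c_{ii} \le c_0$.

Second, we show that $\mathrm{Tr}\, c^{intra} > c_0$. Let $\kappa$ be the length
of $\mathbf{k}_\parallel = (k_1, \dots, k_r)$. Because the SOC is linear, each
band is a parabola along every ray of $\mathbf{k}_\parallel$, with
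$\partial_\kappa^2 \xi_{s\mathbf{k}} = 1/m$. We keep only the radial part of the
gradient in Eq.~(\ref{eqn:intra}), and use
$\partial_\kappa \Phi_\ell = -K_s^2 \partial_\kappa \xi_{s\mathbf{k}}$ to write
\begin{align}
\label{eqn:radial}
\int_0^\infty \kappa^{r-1} K_s^2 (\partial_\kappa \xi_{s\mathbf{k}})^2 d\kappa
&= \frac{1}{m} \int_0^\infty \kappa^{r-1} \Phi_\ell \, d\kappa \nonumber \\
&\hspace{-1.5cm} - (r-1) \int_0^\infty \kappa^{r-2} \partial_\kappa \Psi_\ell \, d\kappa.
\end{align}
Here, $\Psi_\ell(\xi) = \int_\xi^\infty \Phi_\ell(\xi') d\xi' > 0$, and both
functions are evaluated at $\xi_{s\mathbf{k}}$. The second line, including its
sign, equals $\Psi_\ell|_{\kappa = 0}$ for $r = 2$ and
$2\int_0^\infty \Psi_\ell d\kappa$ for $r = 3$. It is positive in both cases.
Summing over the rays, bands and frequencies, and over $k_z$ if $r < D$, the
first line gives $c_0$.

The two steps together give
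$\mathrm{Tr}\, c \le r c_0 < r \, \mathrm{Tr}\, c^{intra}$, i.e.,
\begin{equation}
\label{eqn:main}
f < \frac{r-1}{r}
\end{equation}
for every $N$, $\Lambda_i$, $T$, $\mu$ and $\Delta$. As the proof works
frequency by frequency, it also covers $T \to 0$ whenever the spectrum is
gapped. In particular, a calculation that omits the inter-helicity term
overestimates the pair mass of a rotationally symmetric gas by less than a
factor of $r$. Next we show that this factor is the best possible.

\section{Saturation of the bound in the large-spin limit}
\label{sec:large}
Let us take $S \to \infty$ in Eq.~(\ref{eqn:spinS}) at fixed $\alpha_i$,
$T > 0$, $\mu$ and $\Delta$, which is the usual classical limit of a
spin~\cite{lieb73}. The frequency sums are then governed by the positive function
\begin{equation}
W(\xi) = \frac{T}{2} \sum_\ell K_\ell^2(\xi) =
\frac{\mathcal{X}}{8E^3} - \frac{1 - \mathcal{X}^2}{16 T E^2},
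\end{equation}
which decays as $|\xi|^{-3}$. With $x = s/S$ or $t/S$, the band sums in
Eqs.~(\ref{eqn:intra}) and (\ref{eqn:inter}), divided by $N$, are Riemann sums
for $\int_{-1}^1 dx/2$. Their summands are $O(k^{-4})$ uniformly in $S$, so the
limit can be taken under the $\mathbf{k}$ integral. Using Eq.~(\ref{eqn:gS}),
the limiting integrands are $W(\xi_\mathbf{k} + x d_\mathbf{k})$ times
\begin{equation}
\label{eqn:limits}
\Big(\frac{k_i}{m} + \alpha_i x \widehat{d}_\mathbf{k}^i\Big)^2
\quad \textrm{and} \quad
\frac{\alpha_i^2}{2} (1-x^2) [1 - (\widehat{d}_\mathbf{k}^i)^2],
\end{equation}
respectively.

These have a simple interpretation in terms of a unit vector $\mathbf{n}$ that
is distributed uniformly over the sphere. Its projection
$x = \mathbf{n} \cdot \widehat{\mathbf{d}}_\mathbf{k}$ is uniform on $[-1,1]$,
and we call the remainder
$\mathbf{n}^\perp = \mathbf{n} - x \widehat{\mathbf{d}}_\mathbf{k}$. At a fixed
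$x$, the second expression in Eq.~(\ref{eqn:limits}) is the average of
$(\alpha_i n_i^\perp)^2$, and the sum of the two is the average of
$(k_i/m + \alpha_i n_i)^2$. Shifting the momentum to
$p_i = k_i + m\alpha_i n_i$, we arrive at
\begin{align}
\label{eqn:cl}
\frac{c_{ii}}{N} &\to \sum_\mathbf{p}
\Big\langle \frac{p_i^2}{m^2} W(\zeta) \Big\rangle_\mathbf{n}, \nonumber \\
\frac{c_{ii}^{inter}}{N} &\to \sum_\mathbf{p}
\big\langle (\alpha_i n_i^\perp)^2 W(\zeta) \big\rangle_\mathbf{n},
\end{align}
where $\zeta = p^2/(2m) - m\sum_i \alpha_i^2 n_i^2/2 - \mu$.

For the Rashba and Weyl SOCs, $\widehat{\mathbf{d}}_\mathbf{k}$ is along
$\mathbf{k}_\parallel$, and $\alpha \mathbf{n}_\parallel^\perp$ is the component
of $\mathbf{p}_\parallel/m$ normal to $\mathbf{k}_\parallel$. Therefore, the
limit $f_\infty$ of $f$ is the mean of $\sin^2\vartheta$ with the weight
$p_\parallel^2 W(\zeta)$, where $\vartheta$ is the angle between
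$\mathbf{p}_\parallel$ and $\mathbf{k}_\parallel$. In terms of the angle
$\varphi$ between $\mathbf{p}_\parallel$ and $\mathbf{n}_\parallel$, we have
\begin{equation}
\label{eqn:angle}
\sin^2\vartheta = \frac{\sin^2\varphi}{1 + y^2 - 2y\cos\varphi},
\qquad y = \frac{p_\parallel}{m\alpha n_\parallel}.
\end{equation}
Note that the weight does not depend on $\varphi$.

\subsection{3D Fermi gas with Weyl SOC}
\label{sec:3DW}
In this case $\zeta = p^2/(2m) - \bar{\mu}$, and the average of
Eq.~(\ref{eqn:angle}) over the directions of $\mathbf{p}$ is
\begin{equation}
\mathcal{A}(y) = \frac{1+y^2}{4y^2}
- \frac{(1-y^2)^2}{8y^3} \ln\Big|\frac{1+y}{1-y}\Big|.
\end{equation}
This function decreases from $\mathcal{A}(0) = 2/3$ to $\mathcal{A}(1) = 1/2$,
as is seen from its power series $2/3 - 2y^2/15 - \cdots$, in which all of the
non-constant terms are negative. We obtain
\begin{equation}
\label{eqn:finf}
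f_\infty = \frac{\int_0^\infty p^4 W(\zeta) \mathcal{A}[p/(m\alpha)] dp}
{\int_0^\infty p^4 W(\zeta) dp}.
\end{equation}
The weight is integrable, and it is independent of $\alpha$ at a fixed
$\bar{\mu}$. By dominated convergence, $f_\infty \to 2/3$ as $\alpha \to \infty$.
Thus, the supremum of $f$ over the SOCs is exactly $2/3$ for every given
$T > 0$, $\Delta$ and $\bar{\mu}$, i.e., at every point of the crossover.

A very strong SOC is not needed for the geometric term to dominate. In the BCS
limit where $\Delta = 0$, $\bar{\mu} > 0$ and $T \to 0$, the function
$T^2 W(\zeta)$ tends to a multiple of $\delta(\zeta)$. This gives
$f_\infty = \mathcal{A}[\sqrt{2\bar{\mu}/(m\alpha^2)}]$, which exceeds $1/2$ in
the entire range $-m\alpha^2/2 < \mu < 0$.

\subsection{2D and 3D Fermi gases with Rashba SOC}
\label{sec:R}
Here $\zeta = (p^2 + \nu^2)/(2m) - \bar{\mu}$, where $\nu = m\alpha n_z$ is
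uniform on $[-m\alpha, m\alpha]$. The average of Eq.~(\ref{eqn:angle}) over the
circle is exactly $1/2$ for $y \le 1$, and it is $1/(2y^2)$ otherwise. The
condition $y \le 1$ holds everywhere in the ball
$p^2 + \nu^2 \le m^2\alpha^2$, so that $1/2 - f_\infty$ is at most half of the
relative weight outside of this ball.

Let $\alpha \to \infty$ at a fixed $\bar{\mu}$. For $D = 2$, the weight
$p_\parallel^2 W$ is integrable over the whole $(\mathbf{p}, \nu)$ space, and
the part outside of the ball vanishes. For $D = 3$, the weight falls off as the
inverse fourth power of the radius in a four-dimensional space. The part inside
of the ball then grows as $\ln\alpha$, while the part outside of it stays
bounded because $|\nu| \le m\alpha$. In both cases $f_\infty \to 1/2$, and
Eq.~(\ref{eqn:main}) is optimal for $r = 2$ as well.

\subsection{3D Fermi gas with uniaxial SOC}
\label{sec:uni}
The average over directions in Eq.~(\ref{eqn:f}) is essential. To see this, we
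take $\alpha_x = \alpha_y = \gamma\alpha$ and $\alpha_z = \alpha$ with
$0 < \gamma < 1$, and consider the BCS limit of Eq.~(\ref{eqn:cl}). The weight
is then supported on the surface
$
p^2 + m^2\alpha^2 (1-\gamma^2)(n_x^2 + n_y^2) = 2m\bar{\mu}.
$
As $\bar{\mu} \to 0^+$, this becomes a small, uniformly weighted sphere around
each pole $n_z = \pm 1$ in the five variables $\mathbf{p}$ and
$m\alpha\sqrt{1-\gamma^2}\, n_{x,y}$. To first order in these variables,
$
\alpha_x n_x^\perp = \gamma [\gamma p_x/m + (1-\gamma^2)\alpha n_x],
$
whose mean square is $\gamma^2$ times that of $p_x/m$. Therefore
$c_{xx}^{inter}/c_{xx} \to \gamma^2$ when the limits $S \to \infty$, $T \to 0$
and $\bar{\mu} \to 0^+$ are taken in this order. Since $\gamma$ may be
arbitrarily close to $1$, a single element of the inverse mass tensor can be
almost entirely geometric.

\subsection{Molecular Bose gas with Weyl SOC at finite spin}
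\label{sec:ml}
The approach to the bound can be followed in closed form in the molecular limit,
where $\Delta = 0$, $T \to 0$ and $2|\mu| = m\alpha^2 + |\epsilon_b|$ with
$\mu < 0$ and $\epsilon_b$ the two-body binding energy~\cite{iskin18a}. In this
limit $d_0 = \sum_{s\mathbf{k}} 1/(8\xi_{s\mathbf{k}}^2)$, and
$(T/2)\sum_\ell K_s K_{s'}$ becomes
$1/[4\xi_{s\mathbf{k}} \xi_{s'\mathbf{k}} (\xi_{s\mathbf{k}} + \xi_{s'\mathbf{k}})]$.
We extend the definition of $\xi_{s\mathbf{k}}$ to integer indices, and use the
second difference $\delta^2 F_t = F_{t+1/2} - 2F_t + F_{t-1/2}$. The identity
$
\delta^2 (1/\xi_{t\mathbf{k}}) =
\alpha^2 k^2/(2S^2 \xi_{t-1/2,\mathbf{k}} \xi_{t\mathbf{k}} \xi_{t+1/2,\mathbf{k}})
$
then gives
\begin{equation}
\mathrm{Tr}\, c^{inter} = \sum_{t\mathbf{k}}
\frac{J^2 - t^2}{4k^2} \, \delta^2 \frac{1}{\xi_{t\mathbf{k}}}.
\end{equation}
Combining opposite indices extends each radial integral to the whole $k$ axis,
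where it is elementary. In terms of
$L = S\sqrt{1 + |\epsilon_b|/(m\alpha^2)}$ and $u_t = (L^2 - t^2)^{-1/2}$, we
find $d_0 = mVSL^2 \sum_s u_s^3/(16\pi\alpha)$ and
\begin{align}
\label{eqn:mintra}
\frac{2m}{m_B^{intra}} &= \frac{\sum_s (L^2 u_s^3 + 2u_s)}{3L^2 \sum_s u_s^3}, \\
\label{eqn:minter}
\frac{2m}{m_B^{inter}} &= \frac{4\sum_t (J^2 - t^2) \delta^2 u_t}{3L^2 \sum_s u_s^3}.
\end{align}
For $S = 1/2$, these reduce to the results of Ref.~\cite{iskin18a}, namely
$(1 + 2X^2)/3$ and $4X^2(1-X)/3$ with
$X^2 = |\epsilon_b|/(|\epsilon_b| + m\alpha^2)$. For $S = \{3/2, 9/2, 21/2\}$
and $|\epsilon_b|/(m\alpha^2) = \{1/3, 1/9, 25/441\}$, the finite sums give
$f \approx \{0.34, 0.44, 0.49\}$. Hence spin $3/2$ already surpasses every
fraction reported for spin $1/2$.

To extract the large-$S$ behavior, let $\eta = L - J \ge 1$. The sums over $s$
and $t$ are, respectively, the midpoint and trapezoidal rules on $[-J,J]$, and
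$4\delta^2 u_t$ approximates $u_t''$. The errors in all three approximations
involve two extra derivatives, and the $n$th derivative of $u_t$ is at most a
constant times $u_t/(L - |t|)^n$. Therefore, the errors in both numerators are
$O(\eta^{-2})$ times $\int_{-J}^J L^2 u_t^3 dt$. With $\sin\theta = J/L$, the
integrals that replace the numerators of Eqs.~(\ref{eqn:mintra}) and
(\ref{eqn:minter}) are $2\tan\theta + 4\theta$ and $4\tan\theta - 4\theta$,
leading to
\begin{equation}
f = \frac{2}{3} (1 - \theta\cot\theta) + O(\eta^{-2}).
\end{equation}
The choice $\eta = J^{1/5}$ gives $f = 2/3 - O(S^{-2/5})$. We note that the
total mass tends to $2m$ in this limit. That is, the helicity spectra alone
would predict $m_B \to 6m$, and the quantum metric makes up the entire
difference.

\section{Refined bound for spin-$1/2$ Fermi gases}
\label{sec:half}
We now return to $S = 1/2$ in three dimensions, take the trace over all three
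directions, and set $m = 1$. Along a given direction $\widehat{\mathbf{k}}$, the
two bands are $k^2/2 \pm \lambda k - \mu$ with
$\lambda(\widehat{\mathbf{k}}) = d_\mathbf{k}/k$. Thus
$K_\pm = 4/|(k \pm \lambda)^2 + w^2|^2$, where
\begin{equation}
w^2 = -\lambda^2 - 2\mu - 2\mathrm{i}\Gamma_\ell,
\quad b = \mathrm{Re}\, w > 0, \quad z = |w|^2.
\end{equation}
Equations~(\ref{eqn:intra}) and (\ref{eqn:inter}) become
\begin{align}
\label{eqn:halfintra}
\mathrm{Tr}\, c^{intra} &= \frac{TV}{16\pi^3} \sum_\ell \oint d\widehat{\mathbf{k}}
\, (I + |\nabla\lambda|^2 h), \\
\label{eqn:halfinter}
\mathrm{Tr}\, c^{inter} &= \frac{TV}{16\pi^3} \sum_\ell \oint d\widehat{\mathbf{k}}
\, \chi j,
\end{align}
where $\nabla$ is the gradient on the unit sphere and
$\chi = \sum_i \alpha_i^2 [1 - (\widehat{d}_\mathbf{k}^i)^2]$. The radial
integrals again extend over the whole $k$ axis, and their residues give
\begin{align}
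I &= \int k^2 (k+\lambda)^2 K_+^2 dk = \frac{\pi(\lambda^2 + z)}{b^3 z}, \\
h &= \int k^2 K_+^2 dk = \frac{\pi}{b^3 z}
\Big[1 + \frac{\lambda^2 (z + 4b^2)}{z^2}\Big], \\
j &= \int k^2 K_+ K_- dk = \frac{\pi}{b z (\lambda^2 + b^2)}.
\end{align}

\subsection{Weyl SOC}
\label{sec:halfW}
Here $\lambda = \alpha$ and $\chi = 2\lambda^2$, so that
$f/(1-f) = \sum_\ell 2\lambda^2 j/\sum_\ell I$. As $z \ge b^2$, each frequency
obeys $2\lambda^2 j \le I/2$, which already shows that $f \le 1/3$. We improve
on this by adding a term whose frequency sum has a definite sign, namely
\begin{equation}
Q = \mathrm{Re} \frac{1}{w(w+\lambda)^2}
= \frac{2}{\pi} \mathrm{Re} \int_{-\infty}^\infty
\frac{p^2 dp}{(p^2 + \lambda^2)(p^2 + w^2)^2}.
\end{equation}
With $\xi = (p^2 - \lambda^2)/2 - \mu$, we have
$
T\sum_\ell \mathrm{Re}\,(p^2 + w^2)^{-2} = \mathcal{N}'(\xi)/4 \le 0,
$
and hence $\sum_\ell Q \le 0$ for all $T$, $\mu$ and $\Delta$.

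We claim that $I + 4\pi Q > 5\lambda^2 j$ for every $w$. By scaling we may set
$\lambda = 1$, in which case the claim reads
\begin{equation}
\label{eqn:claim}
1 + z + 4b^3 z Q > \frac{5b^2}{1+b^2}.
\end{equation}
In terms of $Z = |w+1|^2 = z + 2b + 1$, we have
$
zQ = 2(2b+1)(b+1)^2/Z^2 - (3b+2)/Z.
$
We write $1 + z = Z - 2b$, and use $Z \ge 4b(b+1) - 4b^2(b+1)^2/Z$. The left
side of Eq.~(\ref{eqn:claim}) is then at least
\begin{equation}
2b(2b+1) - \frac{4b^2(2b+1)^2}{Z} + \frac{8b^3(2b+1)(b+1)^2}{Z^2}.
\end{equation}
The minimum of this quadratic in $1/Z$ is $b(2b+1)(4b+3)/[2(b+1)^2]$, which
exceeds the right side of Eq.~(\ref{eqn:claim}) by
\begin{equation}
\frac{b \, (8b^4 - 9b^2 + 3)}{2(b+1)^2(1+b^2)}.
\end{equation}
This is positive because $9^2 < 4 \times 8 \times 3$, proving the claim. Summing
over the frequencies gives $f/(1-f) < 2/5$, i.e., $f < 2/7$.

In the molecular limit, Sec.~\ref{sec:ml} gives
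$f/(1-f) = 4X^2(1-X)/(1 + 2X^2)$. Its maximum is $2 - 3X_0 \approx 0.339$, where
$X_0 \approx 0.5536$ is the real root of $2X^3 + 3X = 2$. This corresponds to
$f \approx 0.2533$ at $|\epsilon_b| \approx 0.44 m\alpha^2$.

In the BCS limit, the small frequencies have $z \approx 2\bar{\mu}$ and
$b \approx |\omega_\ell|/\sqrt{z}$. To logarithmic accuracy, and with $m$
restored, we find
\begin{equation}
f \approx \frac{4\pi^2 T^2 \ln(\bar{\mu}/T)}
{7\zeta(3) (2\mu + m\alpha^2)(\mu + m\alpha^2)},
\end{equation}
where $\zeta(3) \approx 1.202$. Thus, the geometric fraction of the pair mass
vanishes deep in the BCS regime for spin $1/2$, in contrast to the large-spin
result of Sec.~\ref{sec:3DW}.

\subsection{Anisotropic SOC}
\label{sec:halfA}
Next we show that anisotropy cannot raise the largest fraction. We assume that
all $\alpha_i \ne 0$, as the remaining cases follow by continuity. A direct
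differentiation gives
$\sum_i \partial_i^2 d_\mathbf{k} = \chi/d_\mathbf{k}$. Evaluating the same
Laplacian for $d_\mathbf{k} = k\lambda$ in polar coordinates, we obtain
$\chi = 2\lambda^2 + \lambda\nabla^2\lambda$. After an integration by parts on
the sphere, Eqs.~(\ref{eqn:halfintra}) and (\ref{eqn:halfinter}) show that
$\beta \, \mathrm{Tr}\, c^{intra} - \mathrm{Tr}\, c^{inter}$ is, for any number
$\beta$, a positive multiple of
\begin{equation}
\label{eqn:aniso}
\oint d\widehat{\mathbf{k}} \sum_\ell \big\{ (\beta I - 2\lambda^2 j)
+ |\nabla\lambda|^2 [\beta h + \partial_\lambda(\lambda j)] \big\}.
\end{equation}
The derivative is taken at fixed $\mu$ and $\Gamma_\ell$, and
$\partial_\lambda w = -\lambda/w$ implies
$\partial_\lambda b = -\lambda b/z$ and
$\partial_\lambda z = 2\lambda(z - 2b^2)/z$. Therefore
\begin{equation}
\frac{\partial_\lambda(\lambda j)}{j} = 1
- \frac{2\lambda^2 (1 - b^2/z)}{\lambda^2 + b^2}
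+ \frac{\lambda^2 (4b^2 - z)}{z^2}.
\end{equation}
Let $Y = 1 + \lambda^2/b^2$. Since $(4b^2 - z)/z^2 \ge -1/(16b^2)$, this
expression is larger than $-1 + 2/Y - Y/16$. In addition, $h/j \ge Y$. For
$\beta \ge 1/4$, the square bracket in Eq.~(\ref{eqn:aniso}) thus exceeds $j$
times
\begin{equation}
-1 + \frac{2}{Y} + \frac{3Y}{16} \ge \sqrt{\frac{3}{2}} - 1 > 0.
\end{equation}
The other term in Eq.~(\ref{eqn:aniso}) is that of a Weyl SOC of strength
$\lambda(\widehat{\mathbf{k}})$ at the same $T$, $\mu$ and $\Delta$.
Consequently, any bound $f/(1-f) \le \beta$ with $\beta \ge 1/4$ that holds for
the Weyl SOCs holds for all of the anisotropic ones.

Since the Weyl SOC reaches $f/(1-f) \approx 0.339 > 1/4$, its supremum is also
the supremum over all linear spin-$1/2$ SOCs, and
\begin{equation}
\label{eqn:half}
0.253 < \sup f \le 2/7 \approx 0.286.
\end{equation}
This is consistent with the numerical value $0.26$ for the SF
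density~\cite{iskin18b}. Furthermore, if the anisotropic gas is in the molecular
limit, then so is each of the comparison gases, because
$\lambda \le \max_i |\alpha_i|$. Hence
$f = (2 - 3X_0)/(3 - 3X_0) \approx 0.2533$ is the exact maximum over all
spin-$1/2$ molecules in three dimensions.

\section{Conclusions}
\label{sec:conc}
To summarize, we determined the largest fraction of the direction-averaged
inverse pair mass, and of the SF density, that the quantum metric can supply in
a Fermi gas with linear SOC. The answer is $2/3$ for three-dimensional couplings
and $1/2$ for planar ones, it is the same at every point of the BCS-BEC
crossover, and it is approached at large spin. The first value is almost three
times the Weyl fraction found at unitarity in Ref.~\cite{iskin18a}. The
obstruction is that the helicity states do not change along a ray in
$\mathbf{k}$ space, so that the radial motion is always intra-helicity, and
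Sec.~\ref{sec:bound} shows that this motion carries more than $1/r$ of the
total. Lattice models are free of this constraint, as the flat bands demonstrate.
For spin $1/2$ in three dimensions, the Weyl SOC is optimal and the fraction
never exceeds $2/7$.

We have not located the exact spin-$1/2$ supremum within
Eq.~(\ref{eqn:half}), and our only bound on the in-plane fraction of the
spin-$1/2$ Rashba gas is $1/2$. In addition, like the expressions that they
bound, our results refer to a contact interaction in the singlet channel,
treated at the Gaussian level near the critical temperature and at the
mean-field level below it. Whether they survive the fluctuation corrections to
the SF weight~\cite{kalkan26b}, and the few-body correlations that are possible
with more than two components, remains to be seen.

\end{document}
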